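\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\tfrac{1}{2}}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Opposite Sign Kloosterman Sum Zeta Function\\ via a Smooth Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of K\i ral's theorem that the opposite sign Kloosterman sum zeta function is meromorphic on $\C$ and has a spectral expansion in $\Re(s)<0$. We cut the function $(x/2)^{2s-1}$ into two pieces and apply the Kuznetsov formula to each. The first piece gives the zeta function when $\Re(s)$ is large. The second is admissible when $\Re(s)$ is very negative, and its sum of Kloosterman sums is empty.
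\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m,n$ be positive integers, and let $S(m,n,\ell)$ be the classical Kloosterman sum. Cancellation among these sums as the modulus varies is governed by the Dirichlet series
\[
Z_{m,\pm n}(s)=(2\pi\sqrt{mn})^{2s-1}\sum_{\ell=1}^\infty\frac{S(m,\pm n,\ell)}{\ell^{2s}},
\]
which converge absolutely for $\Re(s)>\frac34$ by Weil's bound. Their meromorphic continuation goes back to Selberg \cite{Sel}. Kuznetsov \cite{Kuz} found a spectral expansion of $Z_{m,n}(s)$ in $\Re(s)>\hf$; see also \cite{Mot95}. For $Z_{m,-n}(s)$ the natural spectral series converges absolutely in $\Re(s)<0$, far from where the Dirichlet series does. K\i ral \cite{Kir} proved that it represents the function nevertheless.

To state his result, let
\[
u_j(x+iy)=\sqrt y\sum_{k\neq0}\rho_j(k)K_{it_j}(2\pi|k|y)e^{2\pi ikx}
\]
run over an orthonormal basis of Maass cusp forms for $\SL(2,\Z)$, with eigenvalues $\frac14+t_j^2$, $t_j>0$. With $\sigma_z(n)=\sum_{d\mid n}d^z$ and $\zeta^*(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z)$, put
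\begin{align*}
G_s(u)&=\Gamma(s-\hf+u)\Gamma(s-\hf-u),\\
F(u)&=\frac{\sigma_{2u}(m)\sigma_{2u}(n)\cos(\pi u)}{(mn)^u\zeta(1+2u)\zeta(1-2u)}
=\frac{\sigma_{2u}(m)\sigma_{2u}(n)}{(mn)^u\zeta^*(1+2u)\zeta^*(1-2u)}.
\end{align*}
Both are even in $u$. The terms of the expansion are
\begin{align*}
Z_d(s)&=\frac12\sum_{j=1}^\infty\overline{\rho_j(m)}\rho_j(-n)\,G_s(it_j),\\
I(s,\Omega)&=\frac1{2\pi i}\int_\Omega F(u)G_s(u)\,\d u,\\
R_r(s)&=2\frac{(-1)^r}{r!}\Gamma(2s+r-1)F(s+r-\hf).
\end{align*}
Paths $\Omega$ are oriented upwards. We write $I(s)$ when $\Omega$ is the imaginary axis, and we let $\mathcal C$ be the path $\Re(u)=1/(20\log(|\Im(u)|+2))$.

\begin{theorem}[K\i ral]\label{thm:main}
The function $Z_{m,-n}(s)$ extends meromorphically to $\C$. Let $\Re(s)<0$ and let $R\geq0$ be an integer. If $-R-\hf<\Re(s)<-R+\hf$, then
\begin{equation}\label{eq:strip}
Z_{m,-n}(s)=Z_d(s)+I(s)+\sum_{r=0}^RR_r(s).
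\end{equation}
If $\Re(s)=-R+\hf$, then
\begin{equation}\label{eq:line}
Z_{m,-n}(s)=Z_d(s)+I(s,\mathcal C)+\sum_{r=0}^{R-1}R_r(s)+\hf R_R(s).
\end{equation}
These identities hold away from the poles of their terms, and the series and integrals converge absolutely.
\end{theorem}

This is Theorem 1 of the arXiv version of \cite{Kir}, with two misprints corrected. There the sum in \eqref{eq:line} starts at $r=1$, and $\mathcal C$ is printed with $\log|\Im(u)+2|$.

The only earlier proof we know is K\i ral's. It starts from Motohashi's expansion \cite{Mot97} of the Dirichlet series damped by $\exp(-4\pi\sqrt{mn}/\ell)$, continues that expansion to the left, and writes $Z_{m,-n}$ as an infinite combination of its shifts. The spectral terms are then resummed by evaluating a ${}_2F_1$ at $\hf$. The residual terms form a double sum, which is collapsed by a second such evaluation.

Our proof rests on the observation that the points $4\pi\sqrt{mn}/\ell$ lie in a bounded interval. A cutoff equal to $1$ on that interval makes $(x/2)^{2s-1}$ admissible in the Kuznetsov formula without changing the Dirichlet series, so nothing has to be inverted or resummed. As K\i ral points out, no single test function can give the theorem directly. We use a second one, namely the piece that was cut off. The Kuznetsov formula says that its spectral side is zero when $\Re(s)$ is very negative, and adding this zero restores the gamma factors.

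Related devices appear elsewhere. Hoffstein and Hulse \cite{HH} expand a shifted convolution series in a left half-plane by truncating a Poincar\'e series and passing to a limit. Buttcane \cite{But} continues weighted Kloosterman zeta functions on $\mathrm{GL}(3)$ by inserting damped powers into a Kuznetsov formula.

Section \ref{sec:split} contains the cutoff argument. In Section \ref{sec:spectral} we deduce Theorem \ref{thm:main} by bending a contour, a standard step which \cite{Kir} applies to the damped series. Section \ref{sec:poles} records what the proof says about the poles. Implied constants may depend on $m$ and $n$.

\section{Splitting the Test Function}\label{sec:split}

We collect the whole spectrum into one locally finite complex measure $\mu$ on $\R$:
\[
\int f\,\d\mu=\frac12\sum_{j=1}^\infty\overline{\rho_j(m)}\rho_j(-n)f(t_j)+\frac1{2\pi}\int_{-\infty}^\infty F(it)f(t)\,\d t.
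\]
Put $X=4\pi\sqrt{mn}$. We quote two standard facts. The first is the opposite sign Kuznetsov formula \cite[\S2.5]{Mot97}: if $\phi$ is smooth on $(0,\infty)$ and $x^\nu\phi^{(\nu)}(x)\ll_\nu\min(x^3,x^{-3})$ for all $\nu\geq0$, then
\begin{equation}\label{eq:kuz}
\sum_{\ell=1}^\infty\frac{S(m,-n,\ell)}{\ell}\,\phi\Big(\frac X\ell\Big)=\int\check\phi\,\d\mu,
\qquad
\check\phi(t)=4\int_0^\infty K_{2it}(x)\phi(x)\frac{\d x}x.
\end{equation}
We call such $\phi$ admissible. The second is Kuznetsov's bound \cite{Kuz}
\[
\sum_{t_j\leq U}\frac{|\rho_j(k)|^2}{\cosh(\pi t_j)}\ll_kU^2.
\]
Together with $1/\zeta(1+it)\ll\log(2+|t|)$, it gives
\begin{equation}\label{eq:size}
\int e^{-\pi|t|}(1+|t|)^{-2-\delta}\,\d|\mu|(t)<\infty\qquad(\delta>0).
\end{equation}

Fix $T\geq1$ and let $\mathcal S_T$ be the horizontal strip $|\Im(s)|<T$. For real $|t|>T$ the function $G_s(it)$ is holomorphic in $\mathcal S_T$, and Stirling's formula gives
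\begin{equation}\label{eq:stirling}
G_s(it)\ll e^{-\pi|t|}|t|^{2\Re(s)-2},
\end{equation}
locally uniformly in $s$. By \eqref{eq:size}, the integral $\int_{|t|>T}G_s(it)\,\d\mu$ converges absolutely and is holomorphic for $s\in\mathcal S_T$ with $\Re(s)<0$.

Let $p_s(x)=(x/2)^{2s-1}$. With $\phi=p_s$ the left side of \eqref{eq:kuz} is $Z_{m,-n}(s)$, and the Mellin transform of the $K$-Bessel function \cite[6.561.16]{GR} reads
\begin{equation}\label{eq:mellin}
\check p_s(t)=G_s(it)\qquad(\Re(s)>\hf).
\end{equation}
However, $p_s$ is never admissible. So we fix a smooth function $w$ with $w=1$ on $(0,X]$ and $w=0$ on $[2X,\infty)$, and for real $t$ we define
\[
b_s(t)=4\int_0^\infty K_{2it}(x)(1-w(x))p_s(x)\frac{\d x}x,
\qquad
a_s(t)=G_s(it)-b_s(t).
\]
We have $|K_{2it}(x)|\leq K_0(x)\ll e^{-x}$ for $x\geq X$. Hence $b_s(t)$ is entire in $s$, and it is bounded in $t$, locally uniformly in $s$. By \eqref{eq:mellin}, $a_s$ is the transform of $wp_s$ when $\Re(s)>\hf$. Unlike $G_s(it)$, it decays well whatever the value of $\Re(s)$.

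\begin{lemma}\label{lem:decay}
For $|t|>T$ we have $a_s(t)\ll e^{-\pi|t|}|t|^{-3}$, locally uniformly in $s\in\mathcal S_T$.
\end{lemma}

\begin{proof}
For $\Re(z)>0$, three integrations by parts give
\[
W(z):=\int_0^\infty w(x)\Big(\frac x2\Big)^z\frac{\d x}x
=-\frac1{z^3}\int_X^{2X}\Big(\frac x2\Big)^z\Big(x\frac{\d}{\d x}\Big)^3w(x)\,\frac{\d x}x.
\]
This continues $W$ to all $z\neq0$, with $W(z)\ll|z|^{-3}X^{|\Re(z)|}$. The power series of the Bessel function \cite[8.445, 8.485]{GR} can be written as
\[
2K_{2it}(x)=\sum_\pm\sum_{k=0}^\infty\frac{(-1)^k}{k!}\Gamma(\pm2it-k)\Big(\frac x2\Big)^{2k\mp2it}.
\]
It converges uniformly on $(0,2X]$, so for $\Re(s)>\hf$ we get
\begin{equation}\label{eq:series}
a_s(t)=2\sum_\pm\sum_{k=0}^\infty\frac{(-1)^k}{k!}\Gamma(\pm2it-k)\,W(2s-1+2k\mp2it).
\end{equation}
For $s$ in a compact subset of $\mathcal S_T$, the argument $z$ of $W$ satisfies $|\Im(z)|\gg|t|$. Also $|\Gamma(\pm2it-k)|\leq|\Gamma(2it)|\ll e^{-\pi|t|}$. The $k$th term is therefore $\ll e^{-\pi|t|}|t|^{-3}X^{2k}/k!$. Thus \eqref{eq:series} holds throughout $\mathcal S_T$ by analytic continuation, and summing over $k$ gives the bound.
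\end{proof}

The next proposition links the two half-planes.

\begin{prop}\label{prop:link}
There is a holomorphic function $H_T$ on $\mathcal S_T$ such that
\begin{align}
Z_{m,-n}(s)&=\int_{|t|\leq T}G_s(it)\,\d\mu+H_T(s)&&\text{for }\Re(s)>2,\label{eq:right}\\
H_T(s)&=\int_{|t|>T}G_s(it)\,\d\mu&&\text{for }\Re(s)<0.\label{eq:left}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:decay} and \eqref{eq:size}, the function
\begin{equation}\label{eq:H}
H_T(s)=\int_{|t|>T}a_s\,\d\mu-\int_{|t|\leq T}b_s\,\d\mu
\end{equation}
is holomorphic on $\mathcal S_T$.

If $\Re(s)>2$, then $wp_s$ is admissible, and it agrees with $p_s$ at every point $X/\ell$. So \eqref{eq:kuz} gives $Z_{m,-n}(s)=\int a_s\,\d\mu$, which is \eqref{eq:right}.

If $\Re(s)<-1$, then $(1-w)p_s$ is admissible, and it vanishes at every point $X/\ell$. So \eqref{eq:kuz} gives $0=\int b_s\,\d\mu$. Adding this to \eqref{eq:H} proves \eqref{eq:left} for $\Re(s)<-1$. Both sides of \eqref{eq:left} are holomorphic for $\Re(s)<0$, so it holds there as well.
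\end{proof}

\begin{remark}
The generality of \eqref{eq:kuz} is only a convenience. The proposition also follows from the one case used in \cite{Kir}, namely $\phi=e^{-x}p_s$ with $\Re(s)>\frac34$, whose transform is
\[
g_s(t)=2^{3-4s}\sqrt\pi\,\Gamma(2s-1+2it)\Gamma(2s-1-2it)/\Gamma(2s-\hf).
\]
To see this, take instead $w=e^{-x}\sum_{k<N}x^k/k!$ with $N$ arbitrarily large, and work in $\Re(s)>\frac34-\frac N2$. There $b_s$ is holomorphic, and so is the left side $D(s)$ of \eqref{eq:kuz} for $\phi=(1-w)p_s$. Now $a_s=\sum_{k<N}\frac{2^k}{k!}g_{s+k/2}$. So Lemma \ref{lem:decay} follows from Stirling's formula, and \eqref{eq:right} holds once $D(s)$ is added to \eqref{eq:H}. For real $s<0$, the series $b_s=\sum_{k\geq N}\frac{2^k}{k!}g_{s+k/2}$ has nonnegative terms, and its sum is $|\mu|$-integrable by \eqref{eq:size}, \eqref{eq:stirling} and the lemma. Termwise integration gives $D(s)=\int b_s\,\d\mu$, and \eqref{eq:left} follows as before.
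\end{remark}

\section{The Spectral Expansion}\label{sec:spectral}

Written out, \eqref{eq:right} says that
\begin{equation}\label{eq:three}
Z_{m,-n}(s)=\frac12\sum_{t_j\leq T}\overline{\rho_j(m)}\rho_j(-n)G_s(it_j)+J(s)+H_T(s),
\end{equation}
where $J(s)=I(s,[-iT,iT])$. The sum is finite, so only $J$ remains to be continued. This integral is holomorphic off the lines $\Re(s)=-r+\hf$, $r=0,1,2,\dots$.

Since $\zeta(1+it)\neq0$, the function $F$ is holomorphic on the rectangle $0\leq\Re(u)\leq\vep$, $|\Im(u)|\leq T$ for any sufficiently small $\vep\in(0,\hf)$. Let $L$ be the path from $-iT$ to $iT$ along the bottom, right and top sides of this rectangle.

\begin{lemma}\label{lem:cross}
The function $J$ continues meromorphically from $\Re(s)>\hf$ to all of $\mathcal S_T$. For each integer $R\geq0$ the continuation equals
\begin{align*}
&J(s)+\sum_{r=0}^RR_r(s)&&\text{if }-R-\hf<\Re(s)<-R+\hf,\\
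&I(s,L)+\sum_{r=0}^{R-1}R_r(s)+\hf R_R(s)&&\text{if }\Re(s)=-R+\hf.
\end{align*}
\end{lemma}

\begin{proof}
Fix $r\geq0$, put $v=s+r-\hf$, and consider $s\in\mathcal S_T$ with $|\Re(v)|<\vep$. The only poles of $G_s(u)$ with $|\Re(u)|\leq\vep$ are $u=\pm v$. They do not lie on $L$, so $I(s,L)$ is holomorphic for these $s$. If $\Re(v)\neq0$, exactly one of them is inside the rectangle, and the residue of $F(u)G_s(u)$ at $u=\pm v$ is
\[
\mp\frac{(-1)^r}{r!}\Gamma(2s+r-1)F(v)=\mp\hf R_r(s).
\]
The residue theorem gives
\[
I(s,L)+\hf R_r(s)=
\begin{cases}
J(s)&\text{if }\Re(v)>0,\\
J(s)+R_r(s)&\text{if }\Re(v)<0.
\end{cases}
\]
So the left side continues $J$ across the line $\Re(s)=-r+\hf$, and the crossing adds $R_r$. Each $R_r$ is meromorphic on $\C$, and the lemma follows on taking $r=0,1,2,\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:three} and Lemma \ref{lem:cross}, $Z_{m,-n}$ continues meromorphically to $\mathcal S_T$ for every $T$, and hence to $\C$.

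Let $\Re(s)<0$ and take $T>|\Im(s)|$. By \eqref{eq:left}, $H_T(s)$ consists of the terms of $Z_d(s)$ with $t_j>T$ and the part of $I(s)$ with $|\Im(u)|>T$. Inserting this and Lemma \ref{lem:cross} into \eqref{eq:three} proves \eqref{eq:strip}. It also proves \eqref{eq:line} with $\mathcal C$ replaced by the path $\Omega$ which follows $L$ from $-iT$ to $iT$ and the imaginary axis elsewhere.

It remains to move $\Omega$ to $\mathcal C$ when $\Re(s)=-R+\hf$. Take $\vep$ so small that $\Omega$ lies to the left of $\mathcal C$. The poles of $G_s(u)$ have integer real parts, and those on the imaginary axis, $\pm i\Im(s)$, lie to the left of $\Omega$. So none lies on or between the paths.

For $u$ in this region put $z=1\pm2u$ and $y=|\Im(z)|$. Then
\[
\Re(z)\geq1-\frac1{10\log(y/2+2)}>0,
\]
and in particular $\Re(z)>1-1/(6\log y)$ when $y\geq14$. It is known that $\zeta(z)\neq0$ for $\Re(z)>0$, $y\leq14$, and also for $\Re(z)\geq1-1/(5.7\log y)$, $y\geq2$ \cite{Kad}. So $F$ has no poles in the region. Moreover, for some $c>0$ and all large $y$, one has $1/\zeta(z)\ll\log y$ in $\Re(z)\geq1-c\log\log y/\log y$ \cite[Theorem 3.11 and \S5.17]{Tit}. Stirling's formula now gives
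\[
F(u)G_s(u)\ll|u|^{2\Re(s)-2}\log^2|u|
\]
for large $|u|$ in the region. Hence $I(s,\mathcal C)$ converges absolutely, and it equals $I(s,\Omega)$ by Cauchy's theorem.
\end{proof}

\section{Poles and Residues}\label{sec:poles}

Since $H_T$ is holomorphic on the whole strip, \eqref{eq:three} also displays the poles in $0\leq\Re(s)\leq\frac34$, where neither series is available. Compare \cite[\S4]{Kir}.

\begin{prop}
The function $Z_{m,-n}(s)$ is holomorphic for $\Re(s)>\hf$. For each integer $R\geq0$, the difference $Z_{m,-n}(s)-\sum_{r=0}^RR_r(s)$ is holomorphic for $|\Re(s)+R|<\hf$. At $s=-R+\hf+i\tau$, with $\tau\neq0$ real, $Z_{m,-n}$ has at most a simple pole, with residue
\[
\frac{(-1)^R}{2\,R!}\,\Gamma(2i\tau-R)\sum_{t_j=|\tau|}\overline{\rho_j(m)}\rho_j(-n).
\]
\end{prop}

\begin{proof}
The first two claims are immediate from \eqref{eq:three} and Lemma \ref{lem:cross}. At $s=-R+\hf+i\tau$ every $R_r$ is regular, because $\tau\neq0$ and the zeros of $\zeta^*$ have real part in $(0,1)$. Thus, for $T>|\tau|$, only the finite sum in \eqref{eq:three} can be singular there, and its residue is as stated.
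\end{proof}

\end{document}
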